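# A Myhill–Nerode Theorem for Event Structures and Safe Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Event structures describe concurrent computations in terms of causality and conflict, and finite safe Petri nets are their standard finite presentation. Minimising the behaviour of a net up to hereditary history preserving (hhp-)bisimilarity can create conflicts among three or more events, which no safe net exhibits. In this paper we determine which deterministic event structures, with conflicts of any arity, are hhp-bisimilar to a finite labelled safe net. We attach to each configuration its residual, together with the past events that can enable or disable a future one. A net exists exactly when these objects are finitely many up to isomorphism. We also give an equivalent condition in monadic second-order logic. For prefix-closed regular trace languages, the criterion becomes the absence of a certain loop in the automaton, which can be tested in polynomial time. It replaces the forward diamond property assumed by the classical synthesis theorems. When the loop is present, no finitely branching event structure with binary conflict has the required behaviour. The characterisation extends to all determinate behaviours, while for nondeterministic finite-state specifications the existence of a net is undecidable.

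## 1 Introduction

For finite state automata, minimisation and synthesis are governed by a single result. The Myhill–Nerode theorem associates with every language a canonical deterministic automaton, whose states are the residuals of the language. Some finite automaton accepts the language exactly when the canonical one is finite.

In this paper we look for a theorem of this kind in true concurrency. Behaviours are event structures [22, 27], which record the events of a system, their causal dependencies and the sets of events that can occur together. The finite devices are labelled safe Petri nets. The reference equivalence is hereditary history preserving (hhp-)bisimilarity [3, 15], which respects causality, branching and their interplay.

Our starting point is the work of Baldan and Raffaetà [2] on the minimisation of event structures by behaviour preserving quotients, called foldings. They propose carrying the theory over to finite presentations such as safe nets. They also note that minimising a net through its causal automaton [20] loses the link with the events. A basic obstacle is that minimisation leads out of the world of nets. Conflict in a safe net is binary, whereas merging equivalent events can produce three events of which any two, but not all, can occur.

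Existing results do not say when such a behaviour comes from a finite net. Up to isomorphism, Thiagarajan [25], building on Zielonka's theorem [28], identified the unfoldings of finite safe nets with the regular trace event structures. These correspond to the prefix-closed regular trace languages with the *forward diamond* property, which excludes non-binary conflict from the outset. If only the set of computations has to be preserved, much larger classes of recognisable behaviours have labelled nets [14, 17], but branching is not controlled. Finally, van Glabbeek and Vaandrager [12] showed that arbitrary finitary conflict reduces to binary conflict up to hhp-bisimilarity, but their construction need not preserve finite branching, let alone finite presentability.

Some natural questions thus arise. Which minimal behaviours are those of finite nets? Is there a notion of residual whose finiteness characterises them? Can the existence of a net be decided from a finite-state specification?

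We answer these questions for *deterministic* event structures, in which an event is identified by its label and its causes. Such a structure is the minimal quotient of everything equivalent to it. Conflicts of any arity are allowed, and so are concurrent events with the same label. The nets may be nondeterministic, and in general they have to be.

The key notion is the *interface* of a configuration: the past events which, in some context, enable or disable an event that is still possible. Our main result (Theorem 13) states that a deterministic event structure is hhp-bisimilar to a finite safe net if and only if it has finitely many residuals, each taken together with its interface. Equivalently, its pomsets are definable in monadic second-order logic and its interfaces are bounded.

The proof goes through trace languages, for which the criterion is very concrete (Theorem 17). The forward diamond property may fail, provided that one pending action cannot be involved in unboundedly many failures. This amounts to the absence of a *critical loop* in the automaton. There is a dichotomy: either a finite safe net exists, or there is no finitely branching implementation with binary conflict at all, even with infinitely many states.

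We then examine the determinism assumption. The characterisation extends to all determinate event structures, those in which the possible continuations of a computation depend only on its pomset (Corollary 18). For general nondeterministic finite-state specifications no effective criterion exists (Theorem 19).

The paper is organised as follows. In §2 we fix the models and the equivalences. In §3 we introduce interfaces, state the main theorem and reduce it to trace languages. In §4 we treat trace languages and nondeterminism. In §5 we discuss related work and open problems. The proofs are in the appendices.

## 2 Event Structures, Nets and History Preserving Bisimilarity

In this section we recall event structures with conflicts of arbitrary arity, their behavioural equivalences, and their relation with traces and nets.

**Notation.** We write $[n]$ for $\{1,\dots,n\}$, and $X+x$, $X-x$ for $X\cup\{x\}$, $X\setminus\{x\}$. In a poset, $\lfloor X\rfloor$ is the downward closure of $X$, and $\lfloor x)=\lfloor x\rfloor-x$. We write $x\lessdot y$ when $x<y$ with nothing in between. A *prefix* is a downward closed subset. Sets of labels are always finite. A *pomset* is a finite labelled poset, up to isomorphism. Distinct elements $x,y$ are *twins* if they have the same label and $\lfloor x)=\lfloor y)$. MSO denotes monadic second-order logic over finite labelled posets.

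### 2.1 Event Structures

**Definition 1 (event structure).** An *event structure* is a tuple $\mathsf E=\langle E,\le,\mathit{Conf}(\mathsf E),\lambda\rangle$. Here $\le$ is a partial order on $E$, called *causality*, and $\lambda:E\to\Lambda$ is a labelling. The set $\mathit{Conf}(\mathsf E)$ of *configurations* consists of finite prefixes of $E$, contains $\emptyset$ and every $\lfloor x\rfloor$, and is closed under taking prefixes.

Two events are *consistent* if some configuration contains both, and *concurrent* if they are consistent and incomparable. We call $\mathsf E$ a *prime event structure with binary conflict* (PES) if every finite prefix consisting of pairwise consistent events is a configuration.

An event $x\notin C$ is *enabled* at $C$ if $C+x$ is a configuration. The structure is *finitely branching* if each configuration enables finitely many events. We write $\mathit{Pom}(\mathsf E)$ for the set of pomsets of configurations. A *renaming* of $\mathsf E$ is obtained by composing $\lambda$ with a map between label sets.

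### 2.2 Hereditary History Preserving Bisimilarity and Foldings

**Definition 2 ((hereditary) history preserving bisimilarity).** An *hp-bisimulation* between $\mathsf E$ and $\mathsf E'$ is a set $R$ of triples $(C,g,C')$, where $g$ is an isomorphism of labelled posets from $C\in\mathit{Conf}(\mathsf E)$ to $C'\in\mathit{Conf}(\mathsf E')$. It must contain the empty triple. Moreover, if $(C,g,C')\in R$ then every $x$ enabled at $C$ is matched by some $x'$ enabled at $C'$ with $(C+x,\,g[x\mapsto x'],\,C'+x')\in R$, and vice versa. It is an *hhp-bisimulation* if it is also closed under restricting triples to prefixes.

**Definition 3 (folding [2]).** A *morphism* $f:\mathsf P\to\mathsf E$ is a map on events that sends each configuration isomorphically onto a configuration. It is a *folding* if, for every configuration $D$ of $\mathsf P$, each event enabled at $f(D)$ is the image of an event enabled at $D$.

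For a folding, the triples $(D,f_{|D},f(D))$ form an hhp-bisimulation. Moreover, each configuration $C\supseteq f(D)$ can be *lifted* to some $D'\supseteq D$ with $f(D')=C$.

**Definition 4 (determinism).** An event structure is *deterministic* if it has no twins.

This is the order-determinism of [23]. It is weaker than asking that the events enabled at a configuration have distinct labels.

**Lemma 5 (deterministic structures are minimal).** *Let $\mathsf E$ be deterministic.*

1. *Every isomorphism between configurations of $\mathsf E$ is an identity.*
2. *An event structure $\mathsf P$ is hp-bisimilar to $\mathsf E$ iff it is hhp-bisimilar to $\mathsf E$ iff there is a folding $\mathsf P\to\mathsf E$.*

Every nonempty prefix-closed set $L$ of twin-free pomsets is $\mathit{Pom}(\mathsf E_L)$ for a deterministic event structure $\mathsf E_L$, unique up to isomorphism. Its events are the members of $L$ having a greatest element. We identify its configurations with the members of $L$.

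**Example 6 (minimisation creates ternary conflict).** Let $\mathsf Q_n$ have $3n$ causally unrelated events, placed on a cycle and labelled $a,b,c,a,b,c,\dots$. Its configurations are $\emptyset$, the singletons and the pairs of neighbours. For $n\ge2$ it is a PES. All $\mathsf Q_n$ fold onto $\mathsf Q_1$, which is deterministic but not a PES.

In the target of a folding from $\mathsf Q_n$, each event is consistent with exactly one event of each of the other two labels. So the target is $\mathsf Q_m$ for a divisor $m$ of $n$. Hence $\mathsf Q_6$ has two different minimal quotients among PESs, namely $\mathsf Q_2$ and $\mathsf Q_3$. The uniqueness of minimal PES quotients asserted in [2] therefore fails as stated, and we do not rely on it.

### 2.3 Examples: Trace Languages and Safe Nets

**Traces.** A *trace alphabet* is a finite set $\Sigma$ with a symmetric irreflexive *independence* relation. A *trace* is a $\Sigma$-labelled pomset in which incomparable elements have independent letters, and elements $x\lessdot y$ have dependent letters. We denote a trace by any of its linearisations.

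A set $L$ of traces is *regular* if its linearisations form a regular word language. We only consider nonempty prefix-closed languages as specifications. An *automaton for $L$* is a deterministic finite automaton for the linearisations, with partial transition function $q\cdot a$ and with all states reachable and accepting. The language has the *forward diamond* property if $ta,tb\in L$ implies $tab\in L$ for independent $a,b$.

**Safe nets.** By a *net* we mean a finite Petri net whose transitions are labelled and have nonempty presets, and whose reachable markings have at most one token per place. There are no silent transitions. The unfolding $\mathcal U(N)$ of a net is a PES [22]. It is a renaming of $\mathsf E_{L(N)}$, where $L(N)$ is the regular trace language of firing sequences and two transitions are independent when they share no place (see [6, 25]).

We call an event structure *realisable* if it is hhp-bisimilar to the unfolding of a net. The classical synthesis theorem reads as follows.

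**Proposition 7 (nets from traces [24, 25, 28]).** *If $L$ is a prefix-closed regular trace language with the forward diamond property, then $\mathsf E_L$ is isomorphic to the unfolding of a net.*

The structure $\mathsf Q_1$ shows that the forward diamond property is not necessary for realisability. However, it cannot simply be dropped.

**Example 8 (rounds).** Take letters $s,b,c,e$, where $b,c$ are independent and $e$ is independent of the other three. Let $M$ consist of the prefixes of the traces in $(sb+sc)^*sbc$. Each $s$ starts a round, and a round containing both $b$ and $c$ is called *full*. Let

$$L_\infty=M\cup\{\,et\mid t\in M\text{ has no full round}\,\},$$

and let $L_m$ consist of the members of $L_\infty$ with at most $m$ rounds. The language $L_\infty$ is regular, and $L_m$ has an automaton with $O(m)$ states.

**Proposition 9 (the cost of ternary conflict).** *In any PES hp-bisimilar to $\mathsf E_{L_m}$, the empty configuration enables at least $2^m$ events. For $L_\infty$ it enables infinitely many.*

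## 3 The Index of an Event Structure

In this section we introduce the notion of residual that characterises realisability, and we reduce the characterisation to the case of trace languages.

### 3.1 Interfaces and Anchored Residuals

The *residual* of a configuration $C$ is the set

$$\mathsf E[C]=\{\,y\notin C\mid C\cup\lfloor y\rfloor\in\mathit{Conf}(\mathsf E)\,\}.$$

The language $L_\infty$ shows that having finitely many residuals does not ensure realisability. Part of the past has to be retained.

**Definition 10 (interface).** An event $x$ *affects* an event $y\neq x$ if, for some configuration $D$ enabling $x$, the event $y$ is enabled at exactly one of $D$ and $D+x$. The *interface* and the *causal interface* of a configuration $C$ are

$$\mathit{Int}(C)=\{x\in C\mid x\text{ affects some }y\in\mathsf E[C]\},$$

$$\mathit{Int}_c(C)=\{x\in C\mid x\lessdot y\text{ for some }y\in\mathsf E[C]\}.$$

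An event $x$ can affect $y$ in two ways. It can enable $y$, which happens for some $D$ exactly when $x\lessdot y$. Or it can disable $y$: both are enabled at $D$, but $D+x+y$ is not a configuration. In the second case we say that $x$ and $y$ *compete*.

In a PES, competing events are inconsistent, so the two interfaces coincide. In general, competing events can be concurrent. For instance, in $L_\infty$ every $b$-event competes with $e$, so all the $b$-events of $(sb)^n$ are in its interface.

Residuals shrink as configurations grow. Hence, for configurations $C\subseteq C'$,

$$\mathit{Int}(C')\cap C\subseteq \mathit{Int}(C)\qquad\text{and}\qquad \mathit{Int}_c(C')\cap C\subseteq \mathit{Int}_c(C).\tag{1}$$

**Definition 11 (index).** The *anchored residual* of $C$ is the labelled poset $\mathit{Int}(C)\cup\mathsf E[C]$, with the subset $\mathit{Int}(C)$ distinguished, together with the family $\{D\setminus C\mid C\subseteq D\in\mathit{Conf}(\mathsf E)\}$. The *index* of $\mathsf E$ is the number of its anchored residuals up to isomorphism.

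We also need a weaker finiteness condition, which ignores competition.

**Definition 12 (recognisability).** A deterministic event structure $\mathsf E$ is *recognisable* if $\mathit{Pom}(\mathsf E)$ is MSO-definable and its causal interfaces have bounded size.

We can now state the main result.

**Theorem 13 (Myhill–Nerode for event structures).** *For a deterministic event structure $\mathsf E$, the following are equivalent:*

1. *$\mathsf E$ is hhp-bisimilar (equivalently, hp-bisimilar) to the unfolding of a finite safe net;*
2. *$\mathsf E$ has finite index;*
3. *$\mathit{Pom}(\mathsf E)$ is MSO-definable and the interfaces of $\mathsf E$ have bounded size;*
4. *$\mathsf E$ is recognisable and hp-bisimilar to a finitely branching PES.*

Without concurrency, an interface contains at most the last event. The theorem then reduces to the Myhill–Nerode and Büchi theorems for prefix-closed word languages.

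### 3.2 Realisation through Trace Languages

Two of the ingredients of Theorem 13 do not mention nets.

**Proposition 14 (index and definability).** *Conditions (2) and (3) of Theorem 13 are equivalent.*

**Proposition 15 (recognisable structures as trace languages).** *A deterministic event structure is recognisable iff it is isomorphic to a renaming of $\mathsf E_L$ for a prefix-closed regular trace language $L$.*

The delicate point in Proposition 15 is that concurrent events with the same label must receive different letters, although the letter of an event can depend only on its causes. We let each event record how it continues from each prefix at which a concurrent event could branch off. These records refer to the letters of earlier events, so they would grow without bound. We compress them by a universal family of functions, in the spirit of Linial's colour reduction [18].

## 4 Realising Trace Languages and Nondeterministic Behaviours

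In this section we characterise the realisable regular trace languages, which completes the proof of Theorem 13. We then discuss what remains true without determinism.

### 4.1 Realising Trace Languages

**Definition 16 (critical loop).** Let $q$ be a state of an automaton for $L$, and let $a,b$ be independent letters. The triple $(q,a,b)$ is *critical* if there is a word $u$, whose letters are independent of both $a$ and $b$, such that $q\cdot ua$ and $q\cdot ub$ are defined and $q\cdot uab$ is not.

A *critical loop* is a critical triple $(q,a,b)$ together with a word $v$, whose letters are independent of $a$, such that $q\cdot bv=q$.

The forward diamond property says that there is no critical triple. In the minimal automaton for $L_\infty$, the state reached by $s$ has a critical loop, with $a=e$, $u=c$ and $v=s$.

**Theorem 17 (realisable trace languages).** *Let $L$ be a prefix-closed regular trace language and $\mathcal A$ an automaton for it. The following are equivalent:*

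1. *$\mathsf E_L$ is realisable;*
2. *$\mathsf E_L$ is hp-bisimilar to a finitely branching PES;*
3. *$\mathcal A$ has no critical loop;*
4. *the interfaces of $\mathsf E_L$ have bounded size.*

*These conditions can be decided in time polynomial in the size of $\mathcal A$ and of the alphabet. When they hold, a smallest realising net can be computed.*

Condition (2) shows that richer models with binary conflict do not help. For instance, the unfoldings of finite unbounded nets with nonempty presets are finitely branching PESs, so they realise no further regular trace languages.

The main implication is (4)⇒(1). Following van Glabbeek and Vaandrager [12], a conflict among $k$ events can be enforced by making them compete for $k-1$ tickets. Hodkinson and Otto [13] use the same device for hypergraphs. An event, however, can belong to infinitely many conflicts, and a finite net must share finitely many pools of tickets among them. Careless sharing blocks an event whose pool has been emptied by events with which it can legitimately occur. We construct a finite colouring of events for which this never happens.

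Some nondeterminism in the net is unavoidable, and it can be expensive. By Proposition 9, a net for $L_m$ needs $2^m$ transitions. In contrast, Zielonka's construction is polynomial in the size of the automaton over a fixed alphabet [11].

### 4.2 Beyond Deterministic Event Structures

Call $\mathsf E$ *determinate* if, whenever adding a maximal element to a configuration $C$ gives a pomset in $\mathit{Pom}(\mathsf E)$, some event enabled at $C$ has the label and the causes of that element. Deterministic structures are determinate, and so is, for example, the structure consisting of two concurrent twins.

The *width* of $\mathsf E$ is the supremum of the sizes of antichains in configurations. Suppose that it is at most $w$. Number the elements of each pomset of $\mathsf E$ by elements of $[w]$, in all the ways that give twins different numbers. The result is a prefix-closed set of twin-free pomsets over $\Lambda\times[w]$. Let $\mathit{Det}_w(\mathsf E)$ be the corresponding deterministic event structure.

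**Corollary 18 (determinate behaviours).** *A determinate event structure $\mathsf E$ is realisable iff it has finite width $w$ and $\mathit{Det}_w(\mathsf E)$ has finite index.*

With unrestricted nondeterminism, there is no analogue of the test in Theorem 17.

**Theorem 19 (nondeterministic specifications).** *Given an automaton for a prefix-closed regular trace language $L$ and a map on its letters, it is undecidable whether the resulting renaming of $\mathsf E_L$ is realisable.*

## 5 Conclusions

We characterised the deterministic event structures that arise by minimising finite safe nets up to hhp-bisimilarity: they are those of finite index. For regular trace languages this gives a polynomial time test and a dichotomy between finite nets and infinite branching. The characterisation extends to determinate behaviours, while realisability is undecidable in general.

Several lines of work are related to ours. Thiagarajan [25] conjectured that a PES with bounded branching and finitely many residuals is isomorphic to the unfolding of a net. Chalopin and Chepoi [5] refuted this, and they related net unfoldings to special cube complexes [6]. In that language, concurrent events that compete correspond to inter-osculating hyperplanes, which specialness forbids. Theorem 17 identifies how much inter-osculation can be removed by passing to a bisimilar structure.

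Proposition 15 is in the tradition of the relabelling theorems of Arnold [1] and Morin [21]. Those results assume that events enabled together have different labels, which we do not. Logical and residual-based descriptions of pomset languages appear in [9, 10, 17]. They concern languages, rather than the branching behaviour of an implementation. Synthesis up to interleaving bisimilarity, for a prescribed distribution of the actions, is studied in [4]. Retaining the causal interface is the idea behind causal automata [20]. The additional ingredient here is the part of the interface due to competition.

Our construction goes through MSO, and we have not tried to bound the size of the net. It would be interesting to know whether a single exponential suffices over a fixed alphabet, matching Proposition 9. We also leave open the effect of silent transitions, and the extension to behaviours with non-stable causality.

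## A Proofs for Section 2 (Event Structures, Nets and History Preserving Bisimilarity)

**Proof of Lemma 5.** (1) Let $g$ be an isomorphism between configurations. If $g$ fixes $\lfloor x)$ pointwise, then $x$ and $g(x)$ have the same label and the same strict causes, so $g(x)=x$. We conclude by induction on causality.

(2) It suffices to obtain a folding from an hp-bisimulation $R$. Every configuration $D$ of $\mathsf P$ is reachable from $\emptyset$, so it occurs in a triple $(D,g_D,C)\in R$. By (1), $g_D$ is the only isomorphism from $D$ onto a configuration of $\mathsf E$. Hence $f(x)=g_{\lfloor x\rfloor}(x)$ satisfies $f_{|D}=g_D$ for all $D$. So $f$ is a morphism and $R$ consists of the triples $(D,f_{|D},f(D))$. It follows that $f$ is a folding. ∎

We use two classical theorems on traces. For a trace $t$ and $A\subseteq\Sigma$, let $\partial_At$ be the least prefix of $t$ containing all elements with a letter in $A$. Let $\mathit{dep}(a)$ be the set of letters dependent on $a$.

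**Theorem A.1 (logic for traces [8, 26]).** *A set of traces is regular iff it is MSO-definable.*

**Theorem A.2 (asynchronous mappings [7, 28]).** *Given finitely many regular trace languages over an alphabet, there is a map $\mu$ from traces to a finite set such that each language is a union of fibres of $\mu$, and:*

1. *$\mu(\partial_{A\cup B}t)$ is determined by $A$, $B$, $\mu(\partial_At)$ and $\mu(\partial_Bt)$;*
2. *$\mu(\partial_{\{a\}}(ta))$ is determined by $a$ and $\mu(\partial_{\mathit{dep}(a)}t)$.*

The fibres of $\mu$ are regular, because the tuple $(\mu(\partial_{\{a\}}t))_{a\in\Sigma}$ can be updated letter by letter and determines $\mu(t)$.

**Proof of Proposition 7.** We recall the construction, since we need the labelled version. Call *process* a set $p=\{a,b\}$ of dependent letters, possibly with $a=b$. The places are the pairs $(p,v)$, where $v$ is a value of the map $\mu$ given by Theorem A.2 for $L$. The places $(p,\mu(\varepsilon))$ are initially marked.

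For each $ta\in L$, take a transition labelled $a$ which, for all $p\ni a$, consumes $(p,\mu(\partial_pt))$ and produces $(p,\mu(\partial_{\{a\}}(ta)))$. By Theorem A.2, the label and the preset determine the postset. We identify transitions with the same label and preset.

By induction, the marking after $t$ consists of the places $(p,\mu(\partial_pt))$, and an $a$-transition is enabled iff $ta\in L$. For the "only if" direction, an enabled transition was created from some $t'a\in L$ with $\mu(\partial_{\{a\}}(t'a))=\mu(\partial_{\{a\}}(ta))$. So $\partial_{\{a\}}(ta)=(\partial_{\mathit{dep}(a)}t)\,a$ is in $L$. The remaining letters of $t$ are independent of $a$, so repeated use of the forward diamond property gives $ta\in L$.

Each process holds exactly one token, so the net is safe. Two transitions use a common process iff their labels are dependent, so causality in the net is the trace order. ∎

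**Proof of Proposition 9.** By Lemma 5, the PES folds onto the given structure. For a configuration $D$ of the PES without $e$-events, let $S(D)$ be the set of $e$-events enabled at $D$. These events are causally minimal, so $S(D)$ decreases as $D$ grows.

Suppose that a new round can start at $D$. Lift $sbc$ to a configuration $D+\hat s+\hat b+\hat c$. The sets $S(D+\hat s+\hat b)$ and $S(D+\hat s+\hat c)$ are nonempty, by the folding property. They are disjoint, since by binary conflict a common element could occur together with a full round. Hence one of them has at most $|S(D)|/2$ elements, and we continue from that configuration. If $m$ rounds are possible, this gives $|S(\emptyset)|\ge2^m$. ∎

## B Proofs for Section 3 (The Index of an Event Structure)

**Lemma B.1 (regular trace languages).** *If $L$ is a prefix-closed regular trace language over $\Sigma$, then every renaming of $\mathsf E_L$ is finitely branching, has an MSO-definable set of pomsets, and has causal interfaces of size at most $|\Sigma|$. This applies in particular to unfoldings of nets.*

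*Proof.* A configuration enables at most one event per letter. For definability, guess the letters and use Theorem A.1.

Suppose that $x\in C$ and $x\lessdot y\in\mathsf E[C]$. A later event of $C$ with the letter of $x$ would be comparable with $y$, hence strictly between $x$ and $y$. So $x$ is the last event of $C$ with its letter. ∎

A relation on events, or a labelling of events, is *definable* if fixed MSO formulas describe its restriction to every configuration $C$ when they are evaluated in $C$. Suppose that $\mathsf E$ is recognisable and that $\rho$ is a definable labelling which determines $\lambda$. Then $\mathsf E$ labelled by $\rho$ is again recognisable, and it has the same definable relations.

**Gluing.** Let $C$ be a finite labelled poset with prefixes $X_1,\dots,X_k$. Let $U$ be another one with upward closed subsets $Y_1,\dots,Y_k$. We write $C\oplus U$ for their disjoint union, where in addition $x<u$ whenever $x\in X_i$ and $u\in Y_i$ for some $i$. This is a poset with prefix $C$.

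Suppose that $C$ is a configuration and that $x_1,\dots,x_k\in C$ include all events of $\mathit{Int}_c(C)$. Then every configuration $D\supseteq C$ equals $C\oplus(D\setminus C)$, for

$$X_i=\lfloor x_i\rfloor,\qquad Y_i=\{u\in D\setminus C\mid x_i<u\}.\tag{2}$$

Indeed, a $\lessdot$-chain from $C$ to $D\setminus C$ leaves $C$ at an event of $\mathit{Int}_c(C)$. Shorter lists are padded with empty sets.

The *$h$-type* of a structure is the set of MSO sentences of quantifier rank at most $h$ that it satisfies. There are finitely many $h$-types, and each is definable. By the Feferman–Vaught theorem for MSO [19], the $h$-type of a disjoint union is determined by the $h$-types of the summands. The order of $C\oplus U$ is defined from the disjoint union without quantifiers. Hence the $h$-type of $C\oplus U$ is determined by those of $(C,\bar X)$ and $(U,\bar Y)$, also in the presence of distinguished elements.

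**Lemma B.2 (look-ahead).** *Let $\mathsf E$ be recognisable and let $r$ be a definable binary relation. For a configuration $C$, put*

$$r(C)=\{x\in C\mid x\mathrel r y\text{ for some }y\in\mathsf E[C]\}.$$

1. *A single MSO formula defines $r(C)$ in $C$, for all configurations $C$.*
2. *Suppose that in every configuration, each $y$ has at most $d$ events $x$ with $x\mathrel r y$. Then the sets $r(C)$ have bounded size.*

*Proof.* Let $k$ bound the causal interfaces. Let $\theta(x,y)$ say that the poset is in $\mathit{Pom}(\mathsf E)$ and that $x\mathrel r y$. Let $h$ be its quantifier rank.

We claim that $x\in r(C)$ iff $C\oplus U\models\theta(x,y)$ for some $\bar X$ and some $(U,\bar Y,y)$ with $y\in U$. From left to right, use (2). From right to left, $C\oplus U$ is isomorphic to a configuration, and the isomorphism fixes $C$ by Lemma 5(1).

Whether a suitable $(U,\bar Y,y)$ exists depends only on the $h$-type of $(C,\bar X,x)$. Taking the disjunction of the relevant types and quantifying over $\bar X$ proves the first claim.

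For the second claim, choose $\bar X$ as in (2), and fix one representative $(U,\bar Y,y)$ of each $h$-type. Every $x\in r(C)$ is witnessed by a representative, and each representative witnesses at most $d$ events. So $|r(C)|$ is at most $d$ times the number of types. ∎

**Lemma B.3 (distinguishing concurrent events).** *A recognisable event structure has a definable labelling that gives different values to concurrent events.*

*Proof.* Let $k$ bound the causal interfaces. A *code* is a pair consisting of a label and a subset of $[k]$. Let $V$ be the set of all sets of codes, and let $S_m$ be the set of subsets of $[m]$ with at most $k$ elements.

*A universal family.* For large $m$ there are functions $g_1,\dots,g_m:S_m\to V$ with the following property: every partial function $S_m\to V$ defined on at most $2^k$ points is extended by more than $k$ of them.

To see this, choose the $g_i$ independently and uniformly at random. Each extends a given partial function with probability at least $p=|V|^{-2^k}$. So at most $k$ of them do with probability at most $(k+1)m^k(1-p)^{m-k}$. The number of partial functions to consider is polynomial in $m$, and a union bound gives the claim. Fix such a family.

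*The names.* We define $n:E\to[m]$ by induction on $|\lfloor z\rfloor|$, maintaining two properties for the events already named:

- (a) $n(z)\neq n(x)$ for all $x\in\mathit{Int}_c(\lfloor z))$;
- (b) concurrent events have different names.

Let $A$ be a configuration whose events are all named. Then $n$ is injective on $\mathit{Int}_c(A)$: for concurrent events by (b), and for comparable ones by (a) and (1). List $\mathit{Int}_c(A)$ by increasing name. The *code at $A$* of an event enabled at $A$ consists of its label and the positions of its immediate causes in this list. By determinism, different events enabled at $A$ have different codes.

To name $z$, define a partial function $\varphi_z:S_m\to V$ as follows. For each $W\subseteq\mathit{Int}_c(\lfloor z))$, let $\varphi_z(n(W))$ be the set of codes at $\lfloor W\rfloor$ of the minimal events of $\lfloor z\rfloor\setminus\lfloor W\rfloor$. This is well defined by injectivity. Let $n(z)$ be the least $i$ such that $g_i$ extends $\varphi_z$ and $i$ is not the name of an event of $\mathit{Int}_c(\lfloor z))$. Such an $i$ exists by the choice of the family, and (a) holds.

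To check (b), let $x,y$ be concurrent named events. Let $A=\lfloor x\rfloor\cap\lfloor y\rfloor$, and let $W$ be its set of maximal events. Each $w\in W$ satisfies $w\lessdot u\le y$ for some $u$, and $u\notin\lfloor x\rfloor$ by maximality of $w$. Hence $W\subseteq\mathit{Int}_c(\lfloor x))$, and symmetrically $W\subseteq\mathit{Int}_c(\lfloor y))$.

The sets $\lfloor x\rfloor\setminus A$ and $\lfloor y\rfloor\setminus A$ are nonempty and disjoint. So $\varphi_x$ and $\varphi_y$ differ at $n(W)$. No $g_i$ extends both, and therefore $n(x)\ne n(y)$.

*Definability.* On any configuration, $n$ is the unique labelling that obeys the above rule at every event. The rule is expressible in MSO, by Lemma B.2(1) for $\lessdot$, relativised to prefixes. So a formula can guess $n$ and check it. ∎

**Lemma B.4 (separation).** *Let $\mathsf E$ be recognisable, with concurrent events labelled differently. Let $r$ be a definable relation contained in $<$, such that each $y$ has boundedly many $x$ with $x\mathrel r y$. Then there is a definable labelling $\rho$ which determines $\lambda$ and satisfies the following. If $x\mathrel r y$, then $\rho(x)\ne\rho(y)$, and there are no concurrent events $x',y'$ with $\rho(x')=\rho(x)$ and $\rho(y')=\rho(y)$.*

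*Proof.* By induction on causality, let $n(z)$ be the least positive integer different from $n(w)$ for all $w\in r(\lfloor z))$. By Lemma B.2, $n$ takes finitely many values and is definable, again by guessing and checking. Put

$$\rho(z)=\bigl(\lambda(z),\ n(z),\ \{(\lambda(w),n(w))\mid w\mathrel r z\}\bigr).$$

If $x\mathrel r y$, then $x\in r(\lfloor y))$, so $n(x)\neq n(y)$.

Suppose that concurrent $x',y'$ as in the statement exist. By the third component of $\rho(y')$, there is $w$ with $w\mathrel r y'$, $\lambda(w)=\lambda(x')$ and $n(w)=n(x')$. The events $w$ and $x'$ are consistent and equally labelled, hence comparable. Since $w<y'$ and $x'\not<y'$, we get $w<x'$. As $y'\in\mathsf E[\lfloor x')]$, it follows that $w\in r(\lfloor x'))$. This contradicts $n(w)=n(x')$. ∎

**Proof of Proposition 15.** One direction is Lemma B.1. Conversely, let $\mathsf E$ be recognisable. Pair its labelling with that of Lemma B.3, so that concurrent events are labelled differently. Then apply Lemma B.4 to $\lessdot$, obtaining $\rho$. The hypothesis holds because the immediate causes of $y$ lie in $\mathit{Int}_c(\lfloor y))$.

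Declare two values of $\rho$ independent if they are carried by a pair of concurrent events. This relation is symmetric and irreflexive. By Lemma B.4, events $x\lessdot y$ carry dependent values. So every configuration, labelled by $\rho$, is a trace. The set $L$ of these traces is prefix-closed and MSO-definable, hence regular. Finally, $\mathsf E$ labelled by $\rho$ is deterministic, so it is isomorphic to $\mathsf E_L$. ∎

**Proof of Proposition 14.** (3)⇒(2). Let $h$ be the quantifier rank of a sentence defining $\mathit{Pom}(\mathsf E)$. For each configuration $C$, list $\mathit{Int}(C)$ as $x_1,\dots,x_m$ and put $X_i=\lfloor x_i\rfloor$. Call $C,C'$ *similar* if $x_i\mapsto x_i'$ is an isomorphism between their interfaces, and $(C,\bar X)$ and $(C',\bar X')$ have the same $h$-type. There are finitely many similarity classes. We show that similar configurations have isomorphic anchored residuals.

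Write a configuration $D\supseteq C$ as $C\oplus U$, according to (2). Then $C'\oplus U$ is in $\mathit{Pom}(\mathsf E)$. By Lemma 5(1), it has a unique isomorphism onto a configuration $D'$, and this isomorphism fixes $C'$. It restricts to an isomorphism $j_D:D\setminus C\to D'\setminus C'$. Since the two interfaces are ordered alike, $x_i<u$ iff $x_i'<j_D(u)$.

By uniqueness, $j_D(u)=j_{C\cup\lfloor u\rfloor}(u)$, so the maps $j_D$ glue to a map $\mathsf E[C]\to\mathsf E[C']$. Exchanging $C$ and $C'$ gives its inverse. Together with $x_i\mapsto x_i'$, it is an isomorphism of anchored residuals.

(2)⇒(3). Each interface is finite, so finite index gives a bound $k$ on their size. By determinism, a configuration enables at most $d=|\Lambda|2^k$ events. The events of an antichain in a configuration are all enabled at the union of their strict causes. So the width is at most $d$.

We build a finite automaton whose registers hold the causal interface. Given $C$ and a listing of $\mathit{Int}_c(C)$, restrict the anchored residual to $\mathit{Int}_c(C)\cup\mathsf E[C]$. The *state* is the isomorphism type of this structure, together with the listing.

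For $y\in\mathsf E[C]$, the relation $x\lessdot y$ can be read off the anchored residual and also off its restriction. Indeed, if $x<w<y$ with $w\in C$, then $w\le w'<y$ for some $w'\in\mathit{Int}_c(C)$. In particular the anchored residual determines $\mathit{Int}_c(C)$, so there are finitely many states.

An event $y$ enabled at $C$ is identified by its label and the positions of its immediate causes in the list. This pair is the input letter. The new list is obtained by appending $y$ and deleting the events outside $\mathit{Int}_c(C+y)$. The state and the letter determine whether $y$ exists, which positions are deleted, and the next state.

Let $X$ be a labelled poset with a given linearisation. By induction along the linearisation, $X\in\mathit{Pom}(\mathsf E)$ iff the automaton has a run in which every letter gives the label of the current element and names registers holding exactly its immediate predecessors. A run can be guessed in MSO. The contents of the registers are then definable, by following the deletions along the run.

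It remains to define a linearisation. By Dilworth's theorem, we can guess a partition of $X$ into $d$ chains $Z_1,\dots,Z_d$. Order the elements $x$ lexicographically by the vectors $(|\lfloor x\rfloor\cap Z_i|)_{i\le d}$. This is a linear extension of the order. It is definable, because initial segments of a chain are compared in size by inclusion. ∎

**Proof of Theorem 13.** We use Theorem 17, whose proof in Appendix C does not depend on the present theorem. The two readings of (1) agree by Lemma 5, and (2)⇔(3) is Proposition 14.

(1)⇒(4). Let $f:\mathcal U(N)\to\mathsf E$ be a folding. The two structures have the same pomsets. Lifting shows that $\mathit{Int}_c(f(D))\subseteq f(\mathit{Int}_c(D))$ for every configuration $D$. We conclude by Lemma B.1.

(4)⇒(3). By Proposition 15, we may take $\mathsf E$ to be a renaming of some $\mathsf E_L$. Let $f$ be a folding from a finitely branching PES onto $\mathsf E$. Labelling each event $x$ of the PES by the letter of $f(x)$ makes $f$ a folding onto $\mathsf E_L$. By Theorem 17, the interfaces of $\mathsf E_L$ are bounded. Interfaces do not depend on labels, so (3) follows.

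(3)⇒(1). The structure $\mathsf E$ is recognisable, so it is a renaming of some $\mathsf E_L$ with bounded interfaces. Take the net given by Theorem 17 and rename its labels. ∎

## C Proofs for Section 4 (Realising Trace Languages and Nondeterministic Behaviours)

Fix $L$ and $\mathcal A$ as in Theorem 17, with alphabet $\Sigma$ and state set $Q$. The structure $\mathsf E_L$ is recognisable by Lemma B.1. Its concurrent events have independent letters, hence different ones.

**Lemma C.1 (competition).** *Let $x,y$ be concurrent events with letters $a,b$. Let $q$ be the state reached by a linearisation of $\lfloor x)\cup\lfloor y)$. Then $x$ and $y$ compete iff $(q,a,b)$ is critical. Consequently, the relations "competes with" and "affects" are definable.*

*Proof.* Put $t=\lfloor x)\cup\lfloor y)$. A configuration that enables both events has the form $tu$, where all events of $u$ are concurrent with $x$ and $y$. So the letters of $u$ are independent of $a$ and $b$.

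Conversely, take $tu\in L$ with such a word $u$. The sets $tu+x$, $tu+y$ and $tu+x+y$ are configurations exactly when $tua$, $tub$ and $tuab$, respectively, are in $L$. This proves the equivalence.

For fixed $a,b$, the traces $t$ leading to a critical triple form a regular language, so Theorem A.1 applies. Competing events are incomparable, and definability only concerns events in a common configuration. So no other case arises. ∎

A *minimal conflict* is a finite antichain $K$ such that $\lfloor K\rfloor$ is not a configuration, while $\lfloor K\rfloor-x$ is one for every $x\in K$. We note three facts.

- Every finite prefix that is not a configuration contains a minimal conflict. Take the maximal events of a smallest prefix of it that is not a configuration.
- A minimal conflict has at least two events.
- If $|K|\ge3$, then any two events $x,y$ of $K$ are concurrent, and they compete at $\lfloor K\rfloor-x-y$.

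**Lemma C.2 (colours).** *Assume that the interfaces of $\mathsf E_L$ are bounded. Then there is a definable labelling $\nu$, whose values we call colours, which determines letters and satisfies the following.*

1. *If $K$ is a minimal conflict whose events have pairwise independent letters, then no antichain $Y$ contained in a configuration has $\nu(Y)=\nu(K)$.*
2. *Whether two concurrent events compete depends only on their colours.*
3. *If $x<y$ belong to a common interface, then $\nu(x)\ne\nu(y)$, and no pair of concurrent events has the colours $\nu(x),\nu(y)$.*

*Proof.* Let $x\mathrel r y$ mean that $x<y$ and $x\in\mathit{Int}(\lfloor y\rfloor)$. This relation is definable by Lemmas C.1 and B.2(1). Each $y$ has boundedly many $r$-predecessors, by hypothesis. Let $\rho$ be given by Lemma B.4.

Let $L'$ be the set of traces in $L$ that have exactly two maximal events, these two being in competition. It is regular by Lemma C.1 and Theorem A.1. Take $\mu$ from Theorem A.2 for $L$ and $L'$, and put

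$$\nu(x)=\bigl(\rho(x),\ \mu(\lfloor x\rfloor)\bigr).$$

This labelling is definable, since the fibres of $\mu$ are regular.

If $x$ is a maximal event of a trace $t$ and has letter $a$, then $\partial_{\{a\}}t=\lfloor x\rfloor$. So, by Theorem A.2(1), the colours of the maximal events of $t$ determine $\mu(t)$. Applying this to $\lfloor x\rfloor\cup\lfloor y\rfloor$ and $L'$ gives property (2).

For property (1), the labelled poset $\lfloor K\rfloor$ is a trace. Indeed, any two of its events either lie in a common configuration or both lie in $K$. It is not in $L$, because an isomorphism onto a configuration would fix each $\lfloor x\rfloor$ with $x\in K$, by Lemma 5(1). On the other hand, $\lfloor Y\rfloor\in L$. So $\mu(\lfloor Y\rfloor)\ne\mu(\lfloor K\rfloor)$, and hence $\nu(Y)\neq\nu(K)$.

For property (3), let $x<y$ lie in $\mathit{Int}(C)$. By equation (1), $x\in\mathit{Int}(\lfloor y\rfloor)$. So $x\mathrel r y$, and Lemma B.4 applies. ∎

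**Proof of Theorem 17.** The implication (1)⇒(2) follows from Lemma B.1.

**(2)⇒(3).** Let $f:\mathsf P\to\mathsf E_L$ be a folding, with $\mathsf P$ a PES. Suppose that there is a critical loop, with data $q,a,b,u,v$, and let $w$ be a word leading to $q$. We show that $\mathsf P$ is not finitely branching.

Put $C_i=w(bv)^i$. One and the same $a$-event $x$ is enabled at all the configurations $C_i$ and $C_iu$. Let $y_i$ be the $b$-event enabled at $C_i$. Lift $C_0\subseteq C_1\subseteq\cdots$ to $D_0\subseteq D_1\subseteq\cdots$, and let $\hat y_i\in D_{i+1}$ be the event over $y_i$.

Extend $D_i+\hat y_i$ to a configuration $G_i$ over $C_ibu=C_iub$. The event $\hat y_i$ is maximal in $G_i$, and $G_i-\hat y_i$ lies over $C_iu$. So $G_i-\hat y_i$ enables an event $\hat x_i$ over $x$. Its strict causes lie over $\lfloor x)\subseteq C_0$, hence in $D_0$. Thus $\hat x_i$ is enabled at $D_0$, and it is consistent with every event of $D_i$.

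If $\hat x_i$ were consistent with $\hat y_i$, then by binary conflict $G_i+\hat x_i$ would be a configuration. Its image would be $C_iuab$, which is not in $L$. So $\hat x_i$ is inconsistent with $\hat y_i$. For $j>i$, on the other hand, $\hat x_j$ is consistent with $\hat y_i\in D_j$. Hence the events $\hat x_i$ are pairwise distinct, and $D_0$ enables all of them.

**(3)⇒(4).** By Lemmas C.1 and B.2(2), it suffices to bound the number of events of a configuration that affect a given event $x$ of it. Let $a$ be the letter of $x$. There are at most $|\Sigma|$ immediate causes. We show that, for each letter $b$, at most $|Q|$ of the $b$-events of the configuration compete with $x$.

Suppose that $y_0<\dots<y_{|Q|}$ are such events. They are concurrent with $x$. Put $B_i=\lfloor x)\cup\lfloor y_i)$. Then $y_i$ is enabled at $B_i$, and $B_i+y_i\subseteq B_{i+1}$. Choose a linearisation passing through $B_0,\ B_0+y_0,\ B_1,\ B_1+y_1$, and so on.

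Two configurations $B_i,B_j$ with $i<j$ lead to the same state $q$. The word read between them has the form $bv$. Its events are concurrent with $x$, so its letters are independent of $a$. By Lemma C.1, the triple $(q,a,b)$ is critical. This is a critical loop, contradicting (3).

**(4)⇒(1).** Take the colouring $\nu$ of Lemma C.2. A *pool* is a set of colours $\beta=\nu(K)$, where $K$ is a minimal conflict with $|K|\ge3$. There are finitely many pools. Also $|\beta|=|K|$, since concurrent events have different letters.

We define a trace alphabet $\hat\Sigma$. Its letters are the pairs $(\gamma,\tau)$, where $\gamma$ is a colour and $\tau$ assigns to each pool $\beta\ni\gamma$ a *ticket* $\tau(\beta)\in[\,|\beta|-1\,]$. Two letters $(\gamma,\tau)$ and $(\gamma',\tau')$ are independent if both of the following hold:

- some pair of concurrent events has the colours $\gamma,\gamma'$;
- $\tau(\beta)\ne\tau'(\beta)$ for every pool $\beta$ containing $\gamma$ and $\gamma'$.

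A *decoration* of a configuration $C$ labels each $x\in C$ by a letter $(\nu(x),\tau_x)$, in such a way that concurrent events receive independent letters. Events $x\lessdot y$ have dependent letters in $\Sigma$, hence also in $\hat\Sigma$. So decorations are traces over $\hat\Sigma$. Let $\hat L$ be the set of all decorations.

*The language $\hat L$ is prefix-closed and regular.* Prefix closure is clear. A trace over $\hat\Sigma$ is in $\hat L$ iff its underlying $\Sigma$-labelled poset is in $L$ and its colours are those prescribed by $\nu$. This condition is expressible in MSO.

*The language $\hat L$ has the forward diamond property.* Let $t\alpha,t\alpha'\in\hat L$, with $\alpha,\alpha'$ independent. By Lemma 5(1), these traces decorate configurations $C+x$ and $C+y$ and agree on $C$. Moreover $x\neq y$, since their colours differ.

Suppose that $C+x+y$ is not a configuration. Then it contains a minimal conflict $K$. The prefix $\lfloor K\rfloor$ must contain both $x$ and $y$, and they are maximal, so $x,y\in K$. Any two events of $K$ carry independent letters of $\hat\Sigma$: either they are $x$ and $y$, or they are concurrent in $C+x$ or in $C+y$. There are two cases.

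- If $|K|=2$, then some pair of concurrent events has the colours of $K$. This contradicts Lemma C.2(1).
- If $|K|\ge3$, then the events of $K$ hold pairwise different tickets of the pool $\nu(K)$. This is impossible, as the pool has only $|K|-1$ tickets.

Hence $C+x+y$ is a configuration, and $t\alpha\alpha'$ is a decoration of it.

*Every decoration can follow every step.* Let $C$ be decorated and let $y$ be enabled at $C$. We must choose a ticket for $y$ in each pool $\beta\ni\nu(y)$. Write $\beta=\nu(K)$. The ticket has to differ from those held in $\beta$ by the events of

$$X=\{x\in C\mid x\text{ is concurrent with }y\text{ and }\nu(x)\in\beta\}.$$

Let $x\in X$. The colours of $x$ and $y$ are two different elements of $\beta$, so they are the colours of two concurrent competing events of $K$. By Lemma C.2(2), $x$ competes with $y$. Therefore $X\subseteq\mathit{Int}(C)$.

Any two colours in $\beta$ are either equal or carried by concurrent events of $K$. So, by Lemma C.2(3), no two events of $X$ are comparable. Hence $X+y$ is an antichain in the configuration $C+y$. Its colours are pairwise different and belong to $\beta$. By Lemma C.2(1), they do not exhaust $\beta$. Thus $|X|\le|\beta|-2$, and one of the $|\beta|-1$ tickets is free. Choosing a free ticket in each pool extends the decoration to $C+y$.

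It follows that forgetting decorations is a folding from $\mathsf E_{\hat L}$, renamed to $\Sigma$, onto $\mathsf E_L$. By Proposition 7, $\mathsf E_{\hat L}$ is the unfolding of a net. Hence $\mathsf E_L$ is realisable.

**Effectiveness.** For each triple $(q,a,b)$, the existence of $u$ and the existence of $v$ are reachability questions in $\mathcal A$, restricted to a subalphabet. So condition (3) is decidable in polynomial time.

The unfolding of a given $\Sigma$-labelled net folds onto $\mathsf E_L$ iff the following two conditions hold:

- after every firing sequence, the labels of the enabled transitions are exactly the letters that $\mathcal A$ can read next;
- of two consecutive firings, the second consumes a token produced by the first iff their labels are dependent.

They are clearly necessary. For sufficiency, concurrent events, and events related by $\lessdot$, are consecutive in some linearisation. So the second condition makes every configuration a trace, and the first then gives the folding. Both conditions can be checked on the product of $\mathcal A$ with the marking graph. Enumerating nets by size therefore finds a smallest one. ∎

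**Proof of Corollary 18.** Two determinate structures with the same pomsets are hhp-bisimilar, through the set of all isomorphisms between their configurations. Moreover, a structure hp-bisimilar to a determinate one is itself determinate and has the same pomsets.

For $\mathsf P$ of width at most $w$, define $\mathsf P^w$ as follows. Its configurations are those of $\mathsf P$, numbered by $[w]$ so that twins receive different numbers. Its events are the numbered configurations with a greatest element, labelled in $\Lambda\times[w]$.

A newly enabled event has fewer than $w$ twins in the current configuration. So $\mathsf P^w$, with the numbers erased from its labels, folds onto $\mathsf P$. The construction preserves determinacy, binary conflict, finite branching, MSO-definability of the pomsets and bounds on causal interfaces.

If $\mathit{Det}_w(\mathsf E)$ has finite index, then it is realisable by Theorem 13. So is the hhp-bisimilar structure $\mathsf E^w$. Erasing the numbers gives a net for $\mathsf E$.

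Conversely, let $\mathsf E$ be hhp-bisimilar to $\mathsf P=\mathcal U(N)$. Then its width $w$ is finite. The finitely branching PES $\mathsf P^w$ is determinate and has the same pomsets as $\mathit{Det}_w(\mathsf E)$. So it folds onto $\mathit{Det}_w(\mathsf E)$, by Lemma 5. As in the proof of Theorem 13, this makes $\mathit{Det}_w(\mathsf E)$ recognisable. It therefore satisfies condition (4) of that theorem and has finite index. ∎

**Proof of Theorem 19.** Hhp-bisimilarity of the unfoldings of two finite labelled safe nets is undecidable [16]. We reduce from this problem. Let $N_0,N_1$ be nets with disjoint sets of transitions $T_0,T_1$, whose labels differ from $s,b,c,e$.

The alphabet has two parts, and letters from different parts are independent.

- The first part is $\{e_0,e_1\}\cup T_0\cup T_1$, with only the independences of $N_0$ and $N_1$.
- The second part is $\{s,b_0,b_1,c_0,c_1\}$, where the independent pairs are those of the form $b_j,c_k$.

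Let $M'$ consist of the traces over the second part that belong to the language $M$ of Example 8 once their indices are erased. Let $L$ consist of the traces $uv$ with

$$u\in\{\varepsilon\}\cup e_0L(N_0)\cup e_1L(N_1),\qquad v\in M',$$

subject to one constraint: if $u$ begins with $e_i$ and $v$ has a full round $sb_jc_k$, then $i+j+k$ is even.

The language $L$ is prefix-closed and regular, and an automaton for it can be computed. Let $\mathsf E$ be the renaming of $\mathsf E_L$ that erases indices and replaces transitions by their labels. We claim that $\mathsf E$ is realisable iff $N_0$ and $N_1$ are hhp-bisimilar.

*Suppose that the nets are hhp-bisimilar.* The language $L^\circ=(\{\varepsilon\}\cup eL(N_0))\,M$, with its two factors independent, has the forward diamond property. So its event structure, renamed by the labels of $N_0$, is the unfolding of a net.

Relate $uv\in L$ with $u'v'\in L^\circ$ when $v'$ is $v$ with its indices erased and one of the following holds:

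- $u=u'=\varepsilon$;
- $u=e_0t$ and $u'=et$;
- $u=e_1t$ and $u'=et'$, where $t,t'$ are related by a fixed hhp-bisimulation between $N_1$ and $N_0$.

With the induced isomorphisms, this relation is closed under restriction, and every step in $L$ is matched. Steps in $L^\circ$ are matched too. Indeed, the parity constraint becomes relevant only when the last of its three events is added, and the index of that event can be chosen freely. So $\mathsf E$ is realisable.

*Suppose that the nets are not hhp-bisimilar.* Let $R$ be an hhp-bisimulation between a PES $\mathsf P$ and $\mathsf E$.

No configuration of $\mathsf P$ is related both to $e_0$ and to $e_1$. Otherwise, composing the converse of $R$ with $R$ would give an hhp-bisimulation on $\mathsf E$ relating $e_0$ with $e_1$. Its triples between configurations $e_0t$ and $e_1t'$, with $t\in L(N_0)$ and $t'\in L(N_1)$, would give an hhp-bisimulation between the two nets.

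Match the infinite run $sb_0sb_0\cdots$ in $\mathsf P$. Let $D_i$ be the configuration matching $(sb_0)^is$, and let $\hat y_i$ match the next $b_0$. Extend $D_i+\hat y_i$ to a configuration $G_i$ matching $(sb_0)^isb_0c_1$.

By closure under restriction, $G_i-\hat y_i$ is related to $(sb_0)^isc_1$, which enables $e_0$. Let $\hat x_i$ match this event. Then $\hat x_i$ is causally minimal, and $\{\hat x_i\}$ is related to $e_0$.

If $\hat x_i$ were consistent with $\hat y_i$, it would be enabled at $G_i$. By parity it could be matched there only by $e_1$. Then $\{\hat x_i\}$ would be related to $e_1$ as well, which we excluded. So $\hat x_i$ is inconsistent with $\hat y_i$, whereas $\hat x_j$ is consistent with $\hat y_i$ for $j>i$.

The events $\hat x_i$ are therefore pairwise distinct, and all are enabled at $\emptyset$. Hence $\mathsf P$ is not finitely branching, and $\mathsf E$ is not realisable. ∎
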